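\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\renewcommand{\k}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\G}{\Gamma}
\newcommand{\BV}{\mathfrak B(V)}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}{\smallskip\noindent\textbullet\ }
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A direct approach to the lifting of some\\ rank two Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a new proof of Helbig's description by generators and relations of the liftings of
\begin{itemize}
\item the Nichols algebras with Cartan matrix $A_2$,
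\item several families with Cartan matrix $B_2$, and
\item five families of non-standard type.
\end{itemize}
Existence is reduced to the non-vanishing of an auxiliary algebra, and the lifted relations are obtained by applying a linear form to a coproduct. Neither a PBW criterion nor a computer is needed.
\end{abstract}

\section*{Introduction}

In the method of Andruskiewitsch and Schneider \cite{AS1,AS3} for classifying pointed Hopf algebras, the last step asks for the \emph{liftings} of a Nichols algebra $\BV$: the Hopf algebras $L$ with $\gr L\cong\BV\#\k[\G]$. After the work \cite{AS2,BDR} on Cartan types $A_2$ and $B_2$, Helbig determined them for three groups of rank two braidings \cite[Theorems 5.9, 5.13, 5.17]{He1}. He finds a counterterm for each relation and checks that the result is skew-primitive, in the hardest cases by computer algebra. That the resulting algebras have the right dimension is proved in a second paper \cite{He2}, by testing a PBW criterion on each family.

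Later Angiono and Garc\'ia Iglesias \cite{AG1} parametrized the liftings of all finite-dimensional Nichols algebras of diagonal type. They follow the strategy of \cite{AAGMV}, which builds on \cite{Gu,Ma,Sch}, and prove by a long case analysis that certain comodule algebras are non-zero. The explicit relations then have to be computed separately; see \cite{AG2} for Cartan type $B_2$. For Cartan braidings of order prime to $210$ there is also the geometric method of \cite{BGM}.

We prove Helbig's three theorems together, including the explicit relations. The idea of deforming a comodule algebra first, one relation at a time and with the $q$-central relations last, is taken from \cite{AAGMV,AG1}. Our Theorem \ref{general} is in substance a special case of their result, but we prove it from the beginning. The simplifications are these.
\begin{enumerate}
\item A non-zero comodule algebra has the right size for a trivial reason, and a dimension count transfers this to the lifting. No overlaps are resolved, and no flatness or descent theorems are used.
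\item Non-vanishing follows from one-dimensional representations, one Ore extension, and a short argument for $q$-central relations.
\item No counterterm is guessed and no skew-primitivity is verified. Only the terms of a coproduct in a few prescribed degrees are computed.
\end{enumerate}
Two sixth powers still require some reordering of monomials, which is displayed below. We also correct a sign and some misprints in \cite{He1}, and give a closed formula for the relation left open in \cite[Theorem 5.17(4b)]{He1}.

Section 1 lists the Nichols algebras, Section 2 collects commutator formulas, and Section 3 constructs the comodule algebras. Section 4 contains the general procedure and the three theorems. Throughout, $\k$ is a field of characteristic $0$ and $\G$ is a finite abelian group.

\section{Nichols algebras}

\subsection{Notation}
Let $V$ have basis $x_1,x_2$, where $x_i$ has $\G$-degree $g_i$ and weight $\chi_i\in\widehat\G$, and put $q_{ij}=\chi_j(g_i)$. Let $F=T(V)$ and $H=F\#\k[\G]$, so that
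\[
gx_i=\chi_i(g)x_ig,\qquad \Delta(x_i)=x_i\ot1+g_i\ot x_i .
\]
The algebra $F$ is $\mathbb N^2$-graded. For $\alpha=(a,b)$ put $g_\alpha=g_1^ag_2^b$, $\chi_\alpha=\chi_1^a\chi_2^b$ and $q_{\alpha,\beta}=\chi_\beta(g_\alpha)$. In subscripts a homogeneous element stands for its degree, and $[u,v]=uv-q_{u,v}vu$. The symbols $F_{<n}$, $H_{<n}$ refer to the total degree, as does the ideal $\gr P$ of leading terms of an ideal $P$. We abbreviate
\[
q=q_{11},\quad p=q_{12}q_{21},\quad x=x_1,\quad t=x_2,\quad z=[x,t],\quad w=x_{112}=[x,z].
\]
Further $x_{122}=[z,t]$, $x_{1122}=[x,x_{122}]$, $x_{1112}=[x,w]$, $x_{11112}=[x,x_{1112}]$, $x_{11212}=[w,z]$ and $x_{1121212}=[x_{11212},z]$. Let $N_i=\ord q_{ii}$ and $N_{12}=\ord q_{z,z}$.

\subsection{Presentations}
The Nichols algebras $B=\BV=F/J$ lifted in \cite{He1} are the following; the labels follow the numbering of the cases there. Here $\ord\zeta=12$, and $q_{22}=-1$ except in A.1, A.3 and N.1.
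\begin{center}\small
\begin{tabular}{lllll}
 & braiding & first kind & second kind & $\dim B$\\\hline
A.1 & $q=p=q_{22}=-1$ & $x^2,t^2$ & $z^2$ & $8$\\
A.1 & $q=q_{22}=p^{-1}$, $N_1\ge3$ & $x_{112},x_{122}$ & $x^{N_1},t^{N_1},z^{N_1}$ & $N_1^3$\\
A.2 & $p=q^{-1}$, $N_1\ge3$ & $t^2,x_{112}$ & $x^{N_1}$ & $4N_1$\\
A.3 & $q=-1$, $p=q_{22}^{-1}$, $N_2\ge3$ & $x^2,x_{122}$ & $t^{N_2}$ & $4N_2$\\
A.4 & $q=-1$, $N_{12}=\ord p\ge3$ & $x^2,t^2$ & $z^{N_{12}}$ & $4N_{12}$\\\hline
B.1 & $N_1=4$, $p=-1$ & $t^2,x_{1112}$ & $x^4,w^2,z^4$ & $64$\\
B.2 & $N_1=3$, $p=q$ & $t^2,x^3,x_{11212}$ & $z^6$ & $72$\\
B.2d & $N_1\ge5$, $p=q^{-2}$, $q_{12}^2\ne1$ & $t^2,x_{1112}$ & $x^{N_1},z^{N_{12}}$ & $4N_1N_{12}$\\
B.3 & $N_1=3$, $p=-1$ & $t^2,x^3,x_{11212}$ & $w^6$ & $108$\\
B.4 & $N_1=3$, $p=-q$ & $t^2,x^3,x_{11212}$ & & $36$\\\hline
N.1 & $q=q_{22}^{-1}=-\zeta^{-2}$, $p=-\zeta^3$ & $x^3,t^3,r_0$ & & $144$\\
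N.2 & $\ord p=12$, $q=-p^2$ & $t^2,x^3,x_{1121212}$ & & $144$\\
N.3 & $\ord p=12$, $q=-p^3$ & $t^2,x^4,x_{11212}$ & & $144$\\
N.4 & $q=-\zeta^2$, $p=\zeta^3$ & $t^2,x^3,x_{1121212}$ & $z^{12}$ & $432$\\
N.5 & $q=-\zeta^{-1}$, $p=-\zeta^3$ & $t^2,x_{11112},x_{11212}$ & $x^{12}$ & $432$
\end{tabular}
\end{center}
In N.1, $r_0=x_{1122}-\frac12qq_{12}(p-q)(1-p)z^2$. We use two known facts.

\smallskip\noindent\textbf{(F1)} \cite{Hec,An1,An2} The elements in a row, called the \emph{relations}, generate $J$. No relation of the second kind lies in the ideal generated by the preceding ones. The algebra $B$ has the stated dimension and a homogeneous PBW basis of ordered monomials $t^i\cdots z^j\cdots x^l$.

\smallskip\noindent\textbf{(F2)} \cite[Lemmas 2.2, 5.4]{AS1} Every lifting is of the form $L=H/I$ with $I$ a Hopf ideal and $\gr I=J\#\k[\G]$. Suppose that $a\in L$ has weight $\chi$, that $\Delta(a)=a\ot1+g\ot a$, and that $(g,\chi)\ne(g_i,\chi_i)$ for $i=1,2$. Then $a\in\k(1-g)$, and $a=0$ if $\chi\ne\varepsilon$.

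\smallskip
Number the relations $r_1,r_2,\dots$ from left to right, so that their total degrees do not decrease. Put $J_k=(r_1,\dots,r_k)$ and $B_k=F/J_k$. Below the total degree of $r_k$ the algebras $B_{k-1}$ and $B$ coincide. Hence, inductively, $r_k$ is primitive in $B_{k-1}$ and $B_k$ is a braided Hopf algebra.

\subsection{Parameters}
A relation $r$ is \emph{admissible} if $\chi_r=\varepsilon$. A \emph{parameter family} $\lambda$ assigns a scalar $\lambda_r$ to each relation, with $\lambda_r=0$ unless $r$ is admissible. We write $\mu_i$ for the parameter of $x_i^{N_i}$, $\lambda_{112}$ for that of $x_{112}$, and so on. Thus
\begin{equation}\label{mu}
\mu_1\ne0\ \Rightarrow\ q_{21}^{N_1}=1,\qquad \mu_2\ne0\ \Rightarrow\ q_{12}^{N_2}=1 .
\end{equation}
Let $\Lambda\subset\mathbb N^2$ be the monoid generated by the degrees of the admissible relations. A relation of the first kind is \emph{mixed} if it involves both $x$ and $t$.

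\begin{lem}\label{arith}
\emph{(1)} For every relation $r$ and $i=1,2$ we have $(g_r,\chi_r)\ne(g_i,\chi_i)$.

\noindent\emph{(2)} A mixed relation can be admissible only in the following cases:
\begin{itemize}
\item[\emph{(a)}] A.1 with $N_1=3$ and all $q_{ij}=q$;
\item[\emph{(b)}] A.2 with $N_1=4$, $q_{12}=-1$, and A.3 with $N_2=4$, $q_{21}=-1$;
\item[\emph{(c)}] B.2, B.3, B.4 with $q_{12}^2=q_{21}^3=1$.
\end{itemize}
\emph{(3)} In A.4 and N.1--N.4, and in B.2, B.3, B.4 outside case \emph{(c)}, the relations $x^{N_1}$ and $t^{N_2}$ are not both admissible.
\end{lem}

\begin{proof}
Equality in (1) forces $q_{r,r}=q_{ii}\ne1$, while admissibility forces $q_{r,r}=1$. We have $q_{r,r}=1$ for all powers and for $r_0$, $q_{r,r}=q^3$ for $x_{11212}$, and $q_{r,r}=-q$ for $x_{1121212}$. Moreover $\chi_{r_0}(g_1g_2)=p^2\neq1$. This proves (1) and (2) for these relations; the conditions in (c) are $\chi_r(g_1)=\chi_r(g_2)=1$.

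Up to exchanging the indices, the remaining relations are Serre relations of degree $(n+1,1)$ with $p=q^{-n}$ and $q^{n+1}\ne1$. Here $q_{r,r}=q^{n+1}q_{22}\ne q_{22}$. Also $\chi_r\ne\chi_1$, since $q_{\beta,\beta}=q_{22}\ne1$ for $\beta=(n,1)$. Admissibility gives $q^{n+1}q_{22}=q^{n+1}q_{12}=1$, which leaves (a) and (b).

Finally, if both powers are admissible, then $q_{21}^{N_1}=q_{12}^{N_2}=1$, so $\ord p$ divides $\operatorname{lcm}(N_1,N_2)$. This gives (3).
\end{proof}

\section{$q$-commutator calculus}

Expanding the brackets gives the $q$-Jacobi identity
\[
[[a,b],c]=[a,[b,c]]-q_{a,b}\,b[a,c]+q_{b,c}[a,c]\,b .
\]
If $\ord q_{u,u}=N$, the $q$-binomial theorem shows that $[a,u^N]$ and $[u^N,a]$ are the $N$-fold iterated brackets of $a$ with $u$. In particular $x_{122}=[x,t^2]$ if $q_{22}=-1$. For $q_{22}=-1$, the Jacobi identity gives modulo $x_{122}$
\begin{equation}\label{jac}
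\begin{gathered}
{}[w,t]=-(1+q)q_{12}z^2,\qquad [x_{11212},t]=q_{12}^2(1+q)(1-q^2p)z^3,\\
[x_{1112},t]=-q_{12}(1+q+q^2)x_{11212}\quad\text{if }p=q^{-2}.
\end{gathered}
\end{equation}

\begin{lem}\label{central}
If $r=r_k$ is of the second kind, then $[x_i,r]=0$ in $B_{k-1}$ and $q_{x_i,r}q_{r,x_i}=1$ for $i=1,2$.
\end{lem}

\begin{proof}
Write $r=u^N$. In each case a bracket of $x_i$ with $u$, iterated at most $N$ times, vanishes in $B_{k-1}$. For $u=x,t$ this follows from the Serre relation. For $u=z$ we have $[z,t]=0$, and one of $x_{112}$, $x_{11212}$, $x_{1121212}$ is zero; use $x_{112}=[x^2,t]$ if $q=-1$, and \eqref{jac} in B.1 and B.2d. For $u=w$ we have $[x,w]=0$, being a relation or equal to $[x^3,t]$, and $[w,[w,t]]=0$ by \eqref{jac}.

Thus $[x_i,r]=0$ or $[r,x_i]=0$. Since $r$ is primitive and non-zero, the coproduct of this equation gives $q_{x_i,r}q_{r,x_i}=1$. So both brackets vanish.
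\end{proof}

The only coproducts we need are
\begin{align}
\Delta(z)&=z\ot1+(1-p)xg_2\ot t+g_z\ot z,\label{Dz}\\
\Delta(w)&=w\ot1+(1-qp)\bigl((1+q)xg_z\ot z+(1-p)x^2g_2\ot t\bigr)+g_w\ot w.\label{Dw}
\end{align}
If $x_{122}=0$ in the right tensor factor, the last term of \eqref{Dz} $q_{z,z}$-commutes with the other two. For $N=N_{12}$ we then get
\begin{equation}\label{DzN}
\Delta(z^N)=\bigl(z\ot1+(1-p)xg_2\ot t\bigr)^N+g_z^N\ot z^N .
\end{equation}

\begin{lem}\label{star}
Every relation $r$, except possibly $w^6$, has the following property:
\begin{quote}
$(*)$ In $H\ot B$, the element $\Delta(r)$ has no component whose left factor has degree $\gamma\in\Lambda\setminus\{0,\deg r\}$.
\end{quote}
\end{lem}

\begin{proof}
For $x_i^{N_i}$, the Serre relations and $r_0$, there is no such $\gamma\le\deg r$.

For $x_{11212}$, $x_{1121212}$ and $w^2$, Lemma \ref{arith} leaves only $\gamma=(0,2)$ and $\gamma=(N_1,0)$. The first does not occur on the left, by \eqref{Dz} and \eqref{Dw}. For the second, the right factor has degree $(0,2)$ or $(1,3)$, and vanishes since $t^2=0$.

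For $z^N$, equation \eqref{DzN} leaves $\gamma=(N,N-i)$ with $0<i<N_2$. If $N_2=2$, then $q_{\gamma,\gamma}=-1$ by Lemma \ref{central}, so $\gamma\notin\Lambda$. Otherwise we are in A.1, where all total degrees in $\Lambda$ are divisible by $N$.
\end{proof}

\section{A class of comodule algebras}

If $\Delta(f)=\sum ug_v\ot v$ with $f,u,v\in F$, put $\delta(f)=\sum u\ot v$. This is the braided coproduct. It is multiplicative for $(u\ot v)(u'\ot v')=u(g_v\cdot u')\ot vv'$. An ideal $P\subset F$ is a \emph{deformation of $J_k$} if it is $\G$-stable, $\delta(P)\subset P\ot B_k$ in $F\ot B_k$, and $\gr P=J_k$.

\begin{lem}\label{steplem}
Let $P$ be a deformation of $J_{k-1}$ and $E=F/P$. Let $r=r_k$ have total degree $n$, and let $\lambda$ be a parameter family.
\begin{enumerate}
\item[\emph{(1)}] There is $\hat r\in r+F_{<n}$ of weight $\chi_r$ with $\delta(\hat r)=\hat r\ot1+1\ot r$ in $E\ot B_{k-1}$. If $P=(r_j-\lambda_{r_j}:j<k)$ and $r$ satisfies $(*)$, one can take $\hat r=r$.
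\item[\emph{(2)}] If $P'=P+(\hat r-\lambda_r)$ is proper, it is a deformation of $J_k$.
\item[\emph{(3)}] If $r$ is of the second kind, then $P'$ is proper.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift a homogeneous basis of $B_{k-1}$ containing $1$ to homogeneous elements of $F$. They form a basis of $E$; let $\varphi\colon E\to\k$ be the coefficient of $1$. The map $\Phi=(\varphi\ot\id)\delta\colon E\to B_{k-1}$ is $\G$-linear and colinear, and it preserves leading terms. So it is an isomorphism, and $\hat r=\Phi^{-1}(r)$ has the required property.

If $P=(r_j-\lambda_{r_j}:j<k)$, rewriting a homogeneous element in the basis lowers its degree only by elements of $\Lambda$. Therefore
\begin{equation}\label{supp}
\varphi(f)=0\quad\text{if }\deg f\notin\Lambda .
\end{equation}
Now $(*)$ gives $\Phi(r)=r+\varphi(r)$, so $r$ itself has the required property.

(2) Only $\gr P'\subset J_k$ needs proof. Let $f\in P'$ have leading term $f_d$ of total degree $d$. The component of $\delta(f)\in P'\ot B_k$ of right degree $d$ is $1\ot f_d$. Since $1\notin P'$, we get $f_d\in J_k$.

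(3) By Lemma \ref{central}, $x_i\hat r-q_{x_i,r}\hat rx_i$ is coinvariant in $E$. It is thus a scalar, because $\Phi$ is an isomorphism. Its weight $\chi_i\chi_r$ is non-trivial: otherwise $q_{r,r}=1$ would give successively $q_{r,x_i}=1$, $q_{x_i,r}=1$ and $q_{ii}=1$. So the scalar is zero, and $u=\hat r-\lambda_r$ satisfies $uE=Eu$.

If $P'=F$, then $u$ is a unit of $E$. Hence $\delta(u)=u\ot1+1\ot r$ is a unit, and so is $1+u^{-1}\ot r$. As $E\ot B_{k-1}$ is graded by the right factor, $r$ must be nilpotent in $B_{k-1}$. But $r\ne0$ by (F1), and $\delta(r^j)$ has the component $j\,r\ot r^{j-1}$, so $r^j\ne0$ for all $j$.
\end{proof}

\begin{prop}\label{exist}
For every parameter family, the successive steps of Lemma \ref{steplem} give a deformation $P(\lambda)=(\hat r-\lambda_r)_r$ of $J$, with $\hat r=r$ for $r\ne w^6$.
\end{prop}

\begin{proof}
Let $r_1,\dots,r_k$ be the relations of the first kind. By Lemmas \ref{star} and \ref{steplem} it suffices to show that $P=(r_j-\lambda_{r_j}:j\le k)$ is proper. For this we may assume that $\k$ is algebraically closed and that $\G=\langle g_1,g_2\rangle$.

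\step Outside the cases (a)--(c) of Lemma \ref{arith}, send $x_i$ to an $N_i$-th root of $\mu_i$ if $x_i^{N_i}$ is of the first kind, and to $0$ otherwise. If there are mixed relations, their parameters vanish and one of $x,t$ is sent to $0$. So this character kills $P$.

\step In the cases (a)--(c) all of $r_1,\dots,r_k$ are admissible, and it suffices to treat a Zariski dense set of parameters in $\k^k$. Indeed, let $M_n$ be the span of the products $u(r_j-\lambda_{r_j})v$ of total degree at most $n$, where $u,v$ are words. Its leading terms include $J_k\cap F_{\le n}$. The inequality $\dim M_n\le\dim(J_k\cap F_{\le n})$ is a closed condition on $\lambda$, and it holds when $P$ is proper, by Lemma \ref{steplem}(2). Conversely, it implies $1\notin M_n$.

\step In (a) and (b), a character $x\mapsto a$, $t\mapsto b$ sends the two relations to non-zero multiples of $(a^2b,ab^2)$, $(b^2,a^2b)$ or $(a^2,ab^2)$. These values are dense.

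\step In (c) put $e=q_{12}$; it is $1$ in B.2 and $-1$ in B.3 and B.4. On the free algebra $K$ with generators $t,z,w$ define an automorphism $\sigma$ and a $\sigma$-derivation $d$ by
\[
\sigma(t,z,w)=(et,\ qez,\ q^2ew),\qquad d(t,z,w)=(z,\ w,\ (1-e)\mu_1t).
\]
Since $\sigma d=qd\sigma$, the map $d^3$ is a $\sigma^3$-derivation. Comparing on generators gives $d^3=\mu_1(\id-\sigma^3)$. So in the Ore extension $K[x;\sigma,d]$ we have $(x^3-\mu_1)f=\sigma^3(f)(x^3-\mu_1)$ for $f\in K$.

Let $r=x_{11212}=wz+q^2pe\,zw$. Let $\mathfrak a\subset K$ be the ideal generated by $d^j(t^2-\mu_2)$ and $d^j(r-\lambda_r)$ for $j=0,1,2$. It is stable under $\sigma$ and $d$. The algebra $(K/\mathfrak a)[x;\sigma,d]/(x^3-\mu_1)$ is a quotient of $F/P$ and is free of rank $3$ over $K/\mathfrak a$. It remains to see that $K/\mathfrak a\ne0$ when $\mu_2\ne0$. We have
\[
d(t^2)=zt+etz,\qquad d^2(t^2)=wt+tw+(1+q)ez^2 .
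\]

In B.2, $dr=-qw^2$ and $d^2r=0$. Map $K$ to the Clifford algebra with $t^2=\mu_2$, $wz+zw=\lambda_r$, and all other squares and anticommutators of $t,z,w$ zero.

In B.3, $dr=-2\mu_1d(t^2)$. Send $(t,z,w)$ to $(m,cm,\frac12(1+q)c^2m)\in\k^3$, where $m^2=\mu_2$ and $c^3\mu_2=2\lambda_r$.

In B.4, $dr=(1-q^2)w^2+2\mu_1(tz-qzt)$ and $d^2r=-2q^2\mu_1d^2(t^2)$. Choose $c$ with $(1+q)c^3\mu_2=\lambda_r$. Send $z$ to $ct$ in the Clifford algebra with
\[
t^2=\mu_2,\qquad wt+tw=(1+q)c^2\mu_2,\qquad (1+q)w^2=-2c\mu_1\mu_2 .
\]
Each of these three maps kills $\mathfrak a$.
\end{proof}

\section{Lifting}

\subsection{General lifting procedure}
Let $E=F/P(\lambda)$, where each $\hat r$ is chosen in terms of the preceding parameters only. The PBW monomials form a basis of $E$. Let $\varphi\colon F\to E\to\k$ be the coefficient of $1$. For a relation $r$ of total degree $n$ define $s_r$ and $c_r$ by
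\[
s_r=(\id\ot\varphi)\Delta(\hat r-\lambda_r)=r+c_r-\lambda_r(1-g_r).
\]
Then $c_r\in H_{<n}$. It depends only on the preceding parameters, because $\Delta(\hat r)-g_r\ot\hat r$ lies in $H\ot F_{<n}$ and $P(\lambda)\cap F_{<n}$ depends only on them. For $r\ne w^6$ we have
\begin{equation}\label{cr}
\boxed{\ c_r=\sum\varphi(r'')\,r',\quad\text{where}\quad\Delta(r)=r\ot1+g_r\ot r+\sum r'\ot r''.\ }
\end{equation}
By \eqref{supp}, only the terms with $\deg r''\in\Lambda$ contribute.

\begin{thm}\label{general}
Let $I(\lambda)\subset H$ be the ideal generated by the $s_r$. Then $H/I(\lambda)$ is a lifting of $B$. It has dimension $|\G|\dim B$, and the products of PBW monomials with elements of $\G$ form a basis. Every ideal $I$ as in \emph{(F2)} equals some $I(\lambda)$, and the parameters of admissible relations with $g_r=1$ can be prescribed arbitrarily.
\end{thm}

\begin{proof}
Put $P=P(\lambda)$ and $\bar H=B\#\k[\G]$. Let $I_0$ be the smallest ideal of $H$ with
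\[
\Delta(P)\subset I_0\ot F+H\ot P .
\]
It is generated by the $(\id\ot\psi)\Delta(f)$ with $f\in P$ and $\psi\in E^*$, so it contains $I(\lambda)$. By the counit axiom and coassociativity, $\ker\varepsilon$ and the kernel of $\Delta\colon H\to(H/I_0)^{\ot2}$ also satisfy the displayed inclusion. Hence $I_0$ is a bi-ideal.

\step \emph{A lower bound for the dimension.} We use the map underlying Schauenburg's construction \cite{Sch}. Let $\pi\colon H\to A=E\#\k[\G]$ be the projection; note that $\dim A=\dim\bar H$. Since $\delta(P)\subset P\ot B$, there is a left $A$-linear map
\[
\operatorname{can}\colon A\ot A\to A\ot\bar H,\qquad a\ot\pi(h)\mapsto a\pi(h_{(1)})\ot\bar h_{(2)} .
\]
It sends $\pi(Sh_{(1)})\ot\pi(h_{(2)})$ to $1\ot\bar h$. So it is surjective, hence bijective, and $\pi(Sh_{(1)})\ot\pi(h_{(2)})$ depends only on $\bar h$. It follows that
\[
\pi(f_{(1)})\ot\pi(Sf_{(2)})\ot\pi(f_{(3)})=0\qquad(f\in P).
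\]
Thus the algebra map $\vartheta\colon H\to A\ot A^{\rm op}$, $h\mapsto\pi(h_{(1)})\ot\pi(Sh_{(2)})$, kills $I_0$. Multiplication of the last two factors maps $\vartheta(H)\ot A$ onto $A\ot A$, since it sends $\vartheta(h_{(1)})\ot\pi(h_{(2)})a$ to $\pi(h)\ot a$. Therefore $\dim H/I_0\ge\dim\bar H$.

\step \emph{Existence.} The leading terms of the $s_r$ generate $J$, so $\dim H/I(\lambda)\le\dim\bar H$. Hence $I(\lambda)=I_0$ and $\gr I(\lambda)=J\#\k[\G]$, which gives the basis. A finite-dimensional quotient bialgebra of $H$ is a Hopf algebra. Since $\bar H$ is coradically graded, the degree filtration of $H/I(\lambda)$ is its coradical filtration. So it is a lifting.

\step \emph{Completeness.} Let $I$ be as in (F2), and let $r$ have total degree $n$. Suppose that $\lambda$ has been chosen with $s_{r'}\in I$ for all relations $r'$ preceding $r$. Both $I$ and $I(\lambda)$ meet $H_{<n}$ in the span of the products $us_{r'}v$ of degree less than $n$. Now
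\[
\Delta(s_r)-s_r\ot1-g_r\ot s_r\in H_{<n}\ot H_{<n}
\]
vanishes in $(H/I(\lambda))^{\ot2}$, hence also in $(H/I)^{\ot2}$. By (F2) and Lemma \ref{arith}(1), $s_r\equiv c(1-g_r)$ modulo $I$. Here we can take $c=0$ if $r$ is not admissible, and any $c$ if $g_r=1$. Replace $\lambda_r$ by $\lambda_r+c$ and continue. In the end $I(\lambda)\subset I$, and the codimensions agree.
\end{proof}

It remains to compute the \emph{counterterms} $c_r$. The family of ideals is unchanged if we reduce $c_r$ modulo the preceding $s_{r'}$. It is also unchanged if, for admissible $r$, we add a multiple of $1-g_r$ to $c_r$, since this translates $\lambda_r$. We use both freedoms, and compute in $L=H/I(\lambda)$. For example, relations $a=\lambda_a(1-g_a)$ and $b=\lambda_b(1-g_b)$ imply
\begin{equation}\label{swap}
\lambda_b\,ag_b=-\lambda_a\,b+\lambda_a\lambda_b(1-g_ag_b).
\end{equation}
For a polynomial in a central variable $m$, its \emph{even part} is obtained by deleting the odd powers of $m$ and putting $m^2=\mu_2$.

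\begin{lem}\label{common}
\emph{(1)} $c_r=0$ for $x_i^{N_i}$, for the Serre relations and for $r_0$.

\noindent\emph{(2)} For $r=x_{11212}$ we have $c_r=q_{21}(1-p)^2(1-qp)(1+q^2p^2)\,\mu_2x^3g_2^2$.

\noindent\emph{(3)} If $q_{22}=-1$ and $r=z^N$, then $r+c_r$ is the even part of $(z+m(1-p)xg_2)^N$. In particular $c_r=0$ if $\mu_2=0$.
\end{lem}

\begin{proof}
(1) No term of \eqref{cr} has $\deg r''\in\Lambda$.

(2) By \eqref{Dz} and \eqref{Dw}, no right factor has degree $(N_1,0)$. So only $r''=t^2$ contributes; the same holds for $x_{1121212}$ and $w^2$. We have
\[
r=\sum_j a_jz^jxz^{2-j},\qquad \sum_j a_jy^j=(1-qq_{12}y)(1+q^2pq_{12}y).
\]
The left factor belonging to $t^2$ arises by substituting $(1-p)xg_2$ for $z$. Now use $(xg_2)^jx(xg_2)^{2-j}=q_{21}^{j+1}x^3g_2^2$.

(3) In $E$ we have $x_{122}=[x,t^2]=(1-q_{12}^2)\mu_2x=0$. Apply $\id\ot\varphi$ to \eqref{DzN}.
\end{proof}

\subsection{Lifting of $\BV$ with Cartan matrix $A_2$}

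\begin{thm}\label{A}
In A.1--A.4 the liftings are exactly the algebras $H/(r+c_r-\lambda_r(1-g_r))_r$, with basis and dimension as in Theorem \ref{general}. All $c_r$ are zero except for $r=z^N$ in A.1, where $N=N_1$ and
\[
c_r=-(q-1)^Nq_{21}^{N(N-1)/2}\mu_1t^N+q(1-q)\lambda_{112}\,x_{122}.
\]
The last summand occurs only for $N=3$.
\end{thm}

\begin{proof}
By Lemma \ref{common}(1) only the powers $z^N$ remain.

\step A.4. If $\mu_2\ne0$, then $x^2=0$ by Lemma \ref{arith}(3), so $[x,z]=0$. Hence $xg_2$ and $z$ commute up to $q_{z,z}$, and $(z+m(1-p)xg_2)^N=z^N$.

\step A.1. By \eqref{Dz} the right factors have degree $(j,l)$ with $j\le l\le N$. Only those with $j+l=N$ can contribute, and among these only $(0,N)$ and, for $N=3$, $(1,2)$ can lie in $\Lambda$. The first gives $(1-p)^Nq_{21}^{N(N-1)/2}\mu_2x^Ng_2^N$. For the second, $\varphi(tz)=0$ and $\varphi(zt)=\lambda_{122}$, and we may assume that all $q_{ij}=q$. The three terms with right factor $zt$ give
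\[
\lambda_{122}(1-p)q^2\bigl((1+q)zx+xz\bigr)g_1g_2^2=(q^2-q)\lambda_{122}\,x_{112}\,g_1g_2^2 .
\]
Apply \eqref{swap} to both contributions.
\end{proof}

\begin{rem}
This is \cite[Theorem 5.9]{He1}. The subcases there, as in the next two theorems, record which parameters vanish by \eqref{mu} and Lemma \ref{arith}. In its case (1b), the factor $(1-q_{11})^3$ must be replaced by $(q_{11}-1)^3$, in agreement with its case (1c).
\end{rem}

\subsection{Lifting of $\BV$ with Cartan matrix $B_2$}

In this subsection $g=g_2$, $M=\mu_1\mu_2$ and $\ell=\lambda_{11212}$.

\begin{thm}\label{B}
In B.1--B.4 the liftings are exactly the algebras $H/(r+c_r-\lambda_r(1-g_r))_r$, with basis and dimension as in Theorem \ref{general}. All $c_r$ are zero except the following.
\begin{enumerate}
\item[\emph{(1)}] In B.1, $c_{w^2}=8q\mu_2x^4g^2$ and $c_{z^4}=-4q\mu_2w^2g^2+16\mu_2^2x^4g^4$.
\item[\emph{(2)}] In B.2, B.3, B.4, $c_{x_{11212}}=\kappa\mu_2x^3g^2$ with $\kappa=3(q-1)$, $4$, $-(1+q)$, respectively.
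\item[\emph{(3)}] In B.2, with $\tau=3(1-q)\mu_2x^3-\ell g_1^3$,
\begin{align*}
c_{z^6}=3\mu_2\bigl\{&(1-q)\ell(z^2x-qzw)g^2+q\ell^2g^2-\ell\tau g^4\\
&+\bigl(q^2\tau^2+3(1-q^2)\mu_2x^3\tau-9\mu_2^2x^6\bigr)g^6\bigr\}.
\end{align*}
\item[\emph{(4)}] In B.3, with $\nu=q-q^2$, $\rho_0=\ell-4Mg^2$, $\rho_1=(4M-\ell)g_1^3g^2$ and $\theta=M(1-g^2)$,
\begin{align*}
c_{w^6}=2\mu_1\bigl\{&2\nu\rho_1\bigl(tw^3-z^2w^2+(\rho_0+\rho_1)zw\bigr)+(2\rho_0+\nu\rho_1)(\rho_1^2-\rho_0^2)\\
&+2\theta(6\rho_0^2+\rho_1^2)-32\rho_0\theta^2+32\theta^3\bigr\}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{common} settles the relations not listed; note that $\mu_2=0$ in B.2d. It also gives (2), since $\mu_2x^3=0$ unless $q_{21}=q,1,q$, respectively. In (1) and (3) all contributions are multiples of $\mu_2$, so there we may assume $e:=q_{12}=\pm1$.

\step \emph{Part} (1). By \eqref{Dw}, $c_{w^2}=\mu_2(2(1+q)x^2g)^2=8q\mu_2x^4g^2$. Next,
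\[
(z+2mxg)^2=z^2+2m(zx+exz)g-4em^2x^2g^2 ,
\]
so that
\[
c_{z^4}=-4\mu_2\bigl((zx+exz)^2+ez^2x^2+ex^2z^2\bigr)g^2+16\mu_2^2x^4g^4 .
\]
As $t^2$ is central in $L$, we have $x_{122}=0$, and \eqref{jac} gives $wz=-ezw$. With $xz=w+qezx$ and $xw=-ewx$ we obtain
\[
(zx+exz)^2=w^2-2zwx-2ez^2x^2,\qquad ex^2z^2=(q-1)w^2+2zwx+ez^2x^2 .
\]
The large bracket is therefore $qw^2$.

\step \emph{Part} (3). In $L$ we have $xw=q^2ewx$, since $[x^3,t]=0$, and $wz+ezw=\ell+\tau g^2$. The elements $\tau$ and $x^3$ are central, and $\ell=\tau=x^3=0$ if $e=-1$. Commuting the second relation with $x$ gives $w^2=(q-q^2)\tau xg^2$. Put $b=m(1-q)$ and
\[
u=bxg,\qquad v=-qeb\,wg,\qquad C=q^2b\ell g,\qquad D=q^2b\tau g^3,\qquad U=u^3 .
\]
These elements are odd in $m$, and the relations become
\[
uz=-q^2zu+v,\qquad uv=-vu,\qquad vz=qzv+C+D,\qquad v^2=(q-1)uD .
\]
Moving $C$ to the right of $u,z,v$ produces the factors $q,-q,-q^2$. For $D$ and $U$ the factors are $1,-1,-1$. With $a=z^2u+zv$ and $f=2zu^2+vu$ we get
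\[
(z+u)^3=(z^3-q^2f)+(C+D+U-2q^2a),
\]
the sum of an even and an odd element. The element $a$ commutes with $C,D,U$, and reordering gives
\begin{align*}
a^2&=qz^4u^2-z^3vu-z^2u(C+D)-a(q^2C+D),\\
f^2&=4qaU-2q^2UC+(3q+1)UD,\\
z^3f+fz^3&=4z^4u^2-4q^2z^3vu-(2q^2z^2u+a)(C+4D)\\
&\qquad+2q^2zv(C-2D)+(C+D)(2qD-q^2C).
\end{align*}
The even part of $(z+u)^6$ is the sum of the two squares, namely
\[
z^6+(q-1)aC-q^2C^2+qCD-D^2+(q^2-q)UD+U^2 .
\]
Substituting $b^2=-3q\mu_2$ gives (3).

\step \emph{Part} (4). Let $r=w^6$. Here we apply the linear form to the left tensor factor. The elements $x_i'=x_ig_i^{-1}$ present $L^{\rm cop}$ as a lifting for the data $(g_i^{-1},\chi_i)$, again of type B.3, with $\mu_1'=-\mu_1$. Let $E'$ and $\varphi'$ belong to it by Theorem \ref{general}. As its last relation we may use $rg_r^{-1}$, because the leading-term ideal of $L$ and its part of degree less than $18$ do not depend on this change of generators.

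In $E'\#\k[\G]$ we have $x^3=-\mu_1g_1^3$, hence $[x,w]=[x^3,t]=0$. By \eqref{Dw}, $\Delta(w)=w\ot1+\Omega$ with
\[
\Omega=W+Z+T,\qquad W=g_w\ot w,\quad Z=q\,xg_z\ot z,\quad T=-2q^2x^2g\ot t .
\]
If $[x,w]=0$ on the left, then $\Omega$ and $w\ot1$ commute up to $q_{w,w}=-q$, so
\[
\Delta(w^6)=w^6\ot1+\Omega^6 .
\]
In $\bar H\ot H$ the middle terms thus have right degree $(11,6)$ or $(10,6)$. All relations have first degree divisible by $3$, so $(*)$ holds for the opposite coproduct, and \eqref{cr} applies. Grade the terms of $\Omega^6$ by the number of factors $x$ on the left. The form $\varphi'$ removes the degrees not divisible by $3$. The other terms add up to $g_r\ot(w^6+c)$ for some $c$ of lower degree, and $w^6+c$ is a multiple of $1-g_r$ in $L$, zero unless $r$ is admissible. So we may take $c_r=c$.

To compute $c$, note that in $L$ we have $x_{122}=0$ and $x_{11212}=\rho_0+\rho_1$. Unless $q_{12}=-1$, the elements $\rho_0,\rho_1,\theta$ vanish. In all cases $\rho_0$ and $\theta$ are central, $\rho_1$ anticommutes with $t,z,w$, and $z^3=2\rho_0t$ by \eqref{jac}. Put
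\[
R_i=xg_1^3g^2\ot\rho_i,\qquad \Theta=-4q\,xg_1^3g^2\ot\theta,\qquad R=R_0+R_1,\qquad Q=R-q^2\bar R,
\]
where the bar changes the sign of $R_1$. These relations and \eqref{jac} give
\begin{gather*}
ZT=q^2TZ,\qquad WZ=-qZW+R,\qquad WT=-qTW+2q^2Z^2,\\
T^2=\Theta,\qquad Z^3=-qR_0T .
\end{gather*}
The elements $R_0,R_1,\Theta$ commute with each other. Moving $R_0$ or $\Theta$ to the left of $W,Z,T$ produces the factors $q^2,q,1$; for $R_1$ the factors are $-q^2,-q,-1$. The degrees of $W,Z,R_i,T,\Theta$ are $0,1,1,2,4$. We obtain in turn, with $\{a,b\}=ab+ba$,
\begin{align*}
WZ^2&=q^2Z^2W+QZ, & W^2Z&=q^2ZW^2+(q^2\bar R-qR)W,\\
W^3Z&=-ZW^3-2R_0W^2, & W^2T&=q^2TW^2+2(q-1)Z^2W+2q^2QZ,
\end{align*}
\begin{align*}
TZWT&=-\Theta(ZW+2R_0),\\
\{W^3,T\}&=-4q^2Z^2W^2+4\bigl((q-1)R_0+qR_1\bigr)ZW+2q\bar QR,\\
\Omega^2&=W^2+(1-q)(Z+T)W-\nu Z^2-qTZ+R+\Theta .
\end{align*}
The homogeneous components of $\Omega^3$ are $Y_0=W^3$, $Y_5=0$, $Y_6=\Theta T$ and
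\begin{align*}
Y_1&=-2qZW^2+2(R_1-qR_0)W,\\
Y_2&=-2qTW^2+2(q^2-1)Z^2W+2(q^2R_1-qR_0)Z,\\
Y_3&=2q^2TZW+(qR_1-2R_0)T,\\
Y_4&=2q^2TZ^2-2q\Theta W .
\end{align*}
We need the square in degrees $3,6,9,12$. In degree $3$ the left coefficients are
\[
\begin{array}{c|l|l}
 & \{Y_0,Y_3\} & \{Y_1,Y_2\}\\\hline
TZW^4 & 4q^2 & -4q^2\\
TW^3 & 4(q-1)R_0+2qR_1 & 4(1-q)R_0+4q^2R_1\\
Z^2W^2 & 8R_0-4\nu R_1 & -8R_0+8\nu R_1\\
ZW & 4(1-q^2)R_0^2+4R_1^2 & 4(q^2-1)R_0^2+4(q-2)R_1^2\\
 & \quad{}+(12-8q^2)R_0R_1 & \quad{}+(4q^2-20)R_0R_1\\
1 & -2q(2R_0+qR_1)\bar QR & 4(qR_0-R_1)(R_0+qR_1)R
\end{array}
\]
with sum
\[
2\nu R_1\bigl(qTW^3+2Z^2W^2-2q^2RZW\bigr)+(4R_0+2\nu R_1)R\bar R .
\]
In degree $6$ we have $\{Y_2,Y_4\}=0$, $\{Y_0,Y_6\}=\Theta\{W^3,T\}$ and
\[
Y_3^2=q^2\Theta(6R_0^2+R_1^2)-\Theta\{W^3,T\}.
\]
In degrees $9$ and $12$ we have $\{Y_3,Y_6\}=4qR_0\Theta^2$ and $Y_6^2=\Theta^3$. Inserting the definitions and $x^3=-\mu_1g_1^3$ in the left factor gives (4).
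\end{proof}

\begin{rem}
This is \cite[Theorem 5.13]{He1}, after the following translations of parameters.

In B.1, equation \eqref{swap} replaces $c_{w^2}$ by $-8q\mu_1t^2$, with the new parameter $\mu_{112}=\lambda_{w^2}-8qM$. Then
\[
c_{z^4}=-16\mu_1t^4+4q\mu_{112}t^2+(16\mu_1\mu_2^2-4q\mu_2\mu_{112})(1-g_z^4).
\]
In B.2, it replaces $c_{x_{11212}}$ by $3(1-q)\mu_1t^2$, with the new parameter $\ell+3(1-q)M$. In B.3 and B.4 the parameter $\ell$ is unchanged. On substituting $x^3=\mu_1(1-g_1^3)$ and multiplying out, Helbig's elements $s_{12}$ and $s_{112}$ are
\[
s_{12}=-c_{z^6},\qquad s_{112}=-c_{w^6}-4\mu_1(\ell^3-6\ell^2M+16\ell M^2-16M^3)(1-g_w^6).
\]
The dimension $128\,|\G|$ printed in his case (1) should read $64\,|\G|$.
\end{rem}

\subsection{Lifting of $\BV$ of non-standard type}

\begin{thm}\label{N}
In N.1--N.5 the liftings are exactly the algebras $H/(r+c_r-\lambda_r(1-g_r))_r$, with basis and dimension as in Theorem \ref{general}. All $c_r$ are zero except the following.
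\begin{enumerate}
\item[\emph{(1)}] In N.3 and N.5, $c_{x_{11212}}=q_{21}(1-p)^2\mu_2x^3g_2^2$.
\item[\emph{(2)}] In N.2 and N.4, $c_{x_{1121212}}=q_{21}(1-p)^2(1+p)\mu_2wx^2g_2^2$.
\item[\emph{(3)}] In N.4, $z^{12}+c_{z^{12}}$ is the even part of $(z+m(1-p)xg_2)^{12}$.
\end{enumerate}
\end{thm}

\begin{proof}
In N.3 and N.5 the element $-qp$ has order $3$, so $(1-qp)(1+q^2p^2)=1$. Thus Lemma \ref{common} gives everything except (2).

In (2) only the right factor $t^2$ contributes, so we may assume $\mu_2\ne0$. Then $e=q_{12}=\pm1$, and $x^3=0$ by Lemma \ref{arith}(3). We have
\[
x_{1121212}=\sum_ja_jz^jxz^{3-j},\qquad \sum_ja_jy^j=(1-qey)(1+q^2pey)(1-p^2ey).
\]
Two of the three factors $z$ are to be replaced by $(1-p)xg_2$, in all possible ways. The only surviving words are $xzx^2=wx^2$ and $x^2zx=-ewx^2$. Put $\eta=q_{21}=ep$, so that $g_2x=\eta xg_2$ and $g_2z=-\eta zg_2$. Then the counterterm is $(1-p)^2\mu_2wx^2g_2^2$ times
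\[
a_0(\eta+e\eta^2)+(ea_1-a_2)\eta^3-a_3(\eta^4+e\eta^5)=\eta(1+p)(1-qp^2)(1+q^2p^4).
\]
The last two factors have product $1$, because $-qp^2$ has order $3$.
\end{proof}

\begin{rem}
This is \cite[Theorem 5.17]{He1}. For $q_{12}=\pm1$, the scalars preceding $\mu_2$ in N.2, N.3, N.4, N.5 are $q_{12}$ times
\[
qp+p-1,\qquad p-2p^2-q,\qquad 2(1+p),\qquad 2,
\]
as stated there. Part (3) supplies the element $d_{12}$ that is missing in its case (4b). The group elements printed as $g_1^3$ in (3a) and $g_1^2$ in (4b) should read $g_1^4$ and $g_2^2$.
\end{rem}

\end{document}
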